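# A short proof of the Orlicz bilinear embedding for complex divergence-form operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the bilinear embedding of Kovač and Škreb, with weaker hypotheses and a smaller constant. The piecewise Bellman function of Nazarov–Treil type is replaced by a linear combination of $S=\Phi(|u|)+\Psi(|v|)$ and $|uv|^2/S$. After a truncation of $\Phi$, the whole argument takes place in $L^2$ and applies directly to measurable coefficients. The $L^p$ theorem of Carbonaro and Dragičević is not used; it is recovered as a special case.

## 1. Introduction

### Setting

Let $A,B:\mathbb R^d\to\mathbb C^{d\times d}$ be bounded and measurable, let $2\le p<\infty$, and write $\langle\xi,\eta\rangle=\sum_j\xi_j\bar\eta_j$. Let $\Lambda,\lambda,\Delta$ be the best constants such that, for a.e. $x$, for both $E=A(x)$ and $E=B(x)$, and for all $\xi\in\mathbb C^d$,

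$$
|E\xi|\le\Lambda|\xi|,\qquad \operatorname{Re}\langle E\xi,\xi\rangle\ge\lambda|\xi|^2,\qquad \operatorname{Re}\big\langle E\xi,\xi+(1-\tfrac2p)\bar\xi\big\rangle\ge\Delta|\xi|^2. \tag{1}
$$

We assume throughout that $A$ and $B$ are *$p$-elliptic*, that is, $\Delta>0$. Replacing $\xi$ by $i\xi$ and taking convex combinations gives

$$
\operatorname{Re}\langle E\xi,\xi+\mu\bar\xi\rangle\ge\Delta|\xi|^2\qquad\text{for real }\mu\text{ with }|\mu|\le1-\tfrac2p. \tag{2}
$$

In particular $0<\Delta\le\lambda\le\Lambda$. Let $T^A_t$ and $T^B_t$ be the semigroups on $L^2(\mathbb R^d)$ generated by $\operatorname{div}(A\nabla)$ and $\operatorname{div}(B\nabla)$. Put

$$
C_p=\frac{\Lambda}{\lambda\Delta},\qquad I(f,g)=\int_0^\infty\!\!\int_{\mathbb R^d}|\nabla T_t^Af|\,|\nabla T_t^Bg|\,dx\,dt .
$$

For a Young function $\Phi$ whose derivative is an increasing bijection of $[0,\infty)$, the complementary function is $\Psi(t)=\int_0^t(\Phi')^{-1}$. Young's inequality says that

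$$
st\le\Phi(s)+\Psi(t),\qquad\text{with equality when }s=\Psi'(t). \tag{3}
$$

The Luxemburg norm is $\|f\|_\Phi=\inf\{\rho>0:\int\Phi(|f|/\rho)\le1\}$.

### Known results

Carbonaro and Dragičević [2] proved $I(f,g)\lesssim C_p\|f\|_p\|g\|_{q}$ for $1/p+1/q=1$, extending the result of Dragičević and Volberg [5] for real coefficients. Kovač and Škreb generalized this to Orlicz spaces. Set

$$
M=\sup_{s>0}\frac{s\Phi'(s)}{\Phi(s)},\qquad \tilde m=\inf_{s>0}\frac{s\Phi''(s)}{\Phi'(s)},\qquad \tilde M=\sup_{s>0}\frac{s\Phi''(s)}{\Phi'(s)}.
$$

**Theorem KS** ([7, Theorem 1]). *Let $\Phi,\Psi\in C^1[0,\infty)\cap C^2(0,\infty)$ be complementary Young functions with positive second derivatives. Suppose that $\Phi'$ is strictly convex, $\Phi'(s)/s\to0$ as $s\to0$, $M<\infty$, and $1<\tilde m\le\tilde M<\infty$. Let $A,B$ be $p$-elliptic with $p=\tilde M+1$. Then, for $f,g\in C_c^\infty(\mathbb R^d)$,*

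$$
I(f,g)\le40\,C_p\,D(\Phi)\,\|f\|_\Phi\|g\|_\Psi,\qquad D(\Phi)=\max\Big\{1,\frac M{\tilde m}\Big\}\Big(\frac{1-1/\tilde M}{1-1/\tilde m}\Big)^{1/2}.
$$

The proof in [7] generalizes the Bellman function of Nazarov and Treil [9]. That function is given by different formulas on the two sides of the surface $|v|=\Phi'(|u|)$. One checks that the pieces match to first order and that the second derivatives are locally integrable. Size, gradient and Hessian bounds are then proved on each side.

Three approximations follow: mollification of the Bellman function, a spatial cutoff, and smoothing of $A$ and $B$. The cutoff error is controlled by $L^\infty$ bounds and Davies–Gaffney estimates for the semigroups, as in [2].

For power functions, these approximation arguments have been simplified and extended to open sets by Carbonaro and Dragičević [3] and, most recently, by Morelato and Poggio [8]; see also [1]. These works remain within the Nazarov–Treil framework. Interpolation, discussed in [7], can transfer $L^p$ bounds to Orlicz spaces, but it needs the theorem of [2] as input. I know of no direct proof of Theorem KS other than that of [7].

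### What is new

**Theorem 1.** *Let $A,B$ be $p$-elliptic, $2\le p<\infty$. Let $\Phi\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfy $\Phi(0)=\Phi'(0)=0$ and*

$$
\Phi''\text{ is positive and nondecreasing},\qquad s\Phi''(s)\le(p-1)\Phi'(s)\quad(s>0). \tag{4}
$$

*Let $\Psi$ be its complementary function. Then, for all bounded measurable $f,g$ with bounded support,*

$$
I(f,g)\le18\,C_p\int\big(\Phi(|f|)+\Psi(|g|)\big)\,dx. \tag{5}
$$

*Consequently $I(f,g)\le36\,C_p\|f\|_\Phi\|g\|_\Psi$.*

The hypotheses of Theorem KS imply (4), and $D(\Phi)\ge1$. Hence **Theorem 1 contains Theorem KS, including its explicit constant.** The factor $D(\Phi)$ that we remove is unbounded even for fixed $p$: take $\Phi(s)=s^p+s^r$ and let $r\downarrow2$.

The main contribution is the proof, which has two new ingredients.

1. **A Bellman function given by one symmetric formula.** Its mixed term is $|uv|^2/S$, where $S=\Phi(|u|)+\Psi(|v|)$. Its size bound is Young's inequality, and its Hessian comes from the quotient rule. For power functions and $|u|^p\le|v|^q$, it is comparable to the Nazarov–Treil term $|u|^2|v|^{2-q}$. Elsewhere the denominator damps it, so no gluing is needed.

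2. **Truncating $\Phi$ before building the Bellman function.** Since the constant in (5) does not involve $\tilde m$, we may assume that $\Phi''$ is bounded above and away from zero. The Bellman function then has a Lipschitz gradient, which gives an admissible test function. This replaces all three approximations above.

The framework is borrowed. The heat-flow method goes back to Petermichl and Volberg [12] and Nazarov and Volberg [10]. The generalized Hessian $H$ is from [2], and the first half of Lemma 2 is a known computation [2, 4, 7], which we repeat. Bounded second derivatives are used to justify the heat flow in [3], where they are obtained by cutting off the Bellman function and adding a correction term. The passage from (5) to norms is the "Hölder versus Young" device of [9].

Apart from calculus, we use only two textbook facts.

**(F1)** For $f\in L^2$, the function $u(t)=T_t^Af$ belongs to $C([0,\infty);L^2)\cap C^1((0,\infty);L^2)$. For $t>0$ we have $u(t)\in H^1$ and $\int u'(t)\,\bar\phi=-\int\langle A\nabla u(t),\nabla\phi\rangle$ for all $\phi\in H^1$. See [11, Chapter 1].

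**(F2)** Let $U\in H^1$ be vector-valued. Then $\nabla U=0$ a.e. on $\{U=0\}$. If $G$ is $C^1$ with bounded derivative and $G(0)=0$, then $G(U)\in H^1$ and $\partial_j\,G(U)=DG(U)\partial_jU$. See [6, §7.4]; the proofs for vector-valued $U$ are the same.

## 2. Proof of Theorem 1

### Step 1. Truncation

We may assume that, for some $c>0$,

$$
\Phi,\Psi\in C^2[0,\infty)\qquad\text{and}\qquad c\le\Phi'',\Psi''\le1/c. \tag{6}
$$

To see this, put $\Phi''(0)=\Phi''(0+)$ and define $\Phi_n$ by

$$
\Phi_n(0)=\Phi_n'(0)=0,\qquad \Phi_n''(s)=\Phi''(\min\{s,n\})+\tfrac1n .
$$

The quantity $(p-1)\Phi_n'(s)-s\Phi_n''(s)$ is nonnegative on $[0,n]$, where $\Phi_n(s)=\Phi(s)+s^2/(2n)$. For $s>n$ its derivative is $(p-2)\Phi_n''\ge0$. So $\Phi_n$ satisfies (4) with the same $p$. Its complementary function $\Psi_n$ has $\Psi_n''=1/(\Phi_n''\circ\Psi_n')$, so the pair satisfies (6).

Since $\Phi_n'\ge\Phi'$ on $[0,n]$, we have $\Psi_n\le\Psi$ on $[0,\Phi'(n)]$. As $f$ and $g$ are bounded, for large $n$ we get

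$$
\int\big(\Phi_n(|f|)+\Psi_n(|g|)\big)\le\int\big(\Phi(|f|)+\Psi(|g|)\big)+\frac{\|f\|_2^2}{2n}.
$$

Thus (5) for every $\Phi_n$ implies (5) for $\Phi$. From now on we assume (6).

### Step 2. A pointwise inequality

For $w=(u,v)\in\mathbb C^2\setminus\{0\}$ define

$$
S=\Phi(|u|)+\Psi(|v|),\qquad z=uv,\qquad \tau=\frac zS,\qquad F=\frac{|z|^2}S .
$$

Young's inequality gives $|\tau|\le1$, and hence $0\le F\le S$.

For $\Theta\in\{\Phi,\Psi\}$, the Hessian of $\Theta(|\cdot|)$ on $\mathbb C=\mathbb R^2$ has radial eigenvalue $\Theta''(s)$ and tangential eigenvalue $\Theta'(s)/s$ at points of modulus $s$. Both lie in $[c,1/c]$ and tend to $\Theta''(0)$ as $s\to0$; we give them that value at $s=0$. Therefore $S$ is $C^2$ on $\mathbb C^2$, and $F$ is $C^2$ away from the origin.

Let subscripts $h,k$ denote real directional derivatives along $h,k\in\mathbb C^2$. The quotient rule gives

$$
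\tau_k=\frac{z_k-\tau S_k}{S},\qquad F_h=2\operatorname{Re}(\bar\tau z_h)-|\tau|^2S_h. \tag{7}
$$

Differentiating once more,

$$
F_{hk}+|\tau|^2S_{hk}=\frac2S\operatorname{Re}\Big[(z_h-\tau S_h)\overline{(z_k-\tau S_k)}\Big]+2\operatorname{Re}(\bar\tau z_{hk}), \tag{8}
$$

where $z_{hk}=h_1k_2+h_2k_1$.

Fix matrices $A,B$ satisfying (1) and vectors $\xi,\eta\in\mathbb C^d$. For a real function $P$ that is $C^2$ near $w$, put

$$
HP=\sum_{j=1}^dD^2P(w)\big[(\xi_j,\eta_j),\,((A\xi)_j,(B\eta)_j)\big].
$$

Also put

$$
N=\frac{\Phi'(|u|)\,|\xi|+\Psi'(|v|)\,|\eta|}{\sqrt S}.
$$

The quantities $HS$, $HF$, $N$ and $|\tau|$ do not change when $(u,\xi)$ or $(v,\eta)$ is multiplied by a unimodular constant. So in the proofs of the next two lemmas we assume $u,v\ge0$.

**Lemma 2.** $\ HS\ge\dfrac\Delta4N^2$.

*Proof.* For $\Theta\in\{\Phi,\Psi\}$ let

$$
\alpha_\Theta(s)=\tfrac12\big(\Theta''(s)+\Theta'(s)/s\big),\qquad\beta_\Theta(s)=\tfrac12\big(\Theta''(s)-\Theta'(s)/s\big).
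$$

By (4), the ratio $s\Phi''(s)/\Phi'(s)$ lies in $[1,p-1]$. The corresponding ratio for $\Psi$, taken at the point $\Phi'(s)$, is its reciprocal. Hence $|\beta_\Theta|\le(1-2/p)\alpha_\Theta$ in both cases. The eigenvalues found above and (2) give

$$
\begin{aligned}
HS&=\operatorname{Re}\langle A\xi,\alpha_\Phi(u)\xi+\beta_\Phi(u)\bar\xi\rangle+\operatorname{Re}\langle B\eta,\alpha_\Psi(v)\eta+\beta_\Psi(v)\bar\eta\rangle\\
&\ge\Delta\big(\alpha_\Phi(u)|\xi|^2+\alpha_\Psi(v)|\eta|^2\big).
\end{aligned}
$$

Since $\Phi''$ is nondecreasing, $\Phi'(s)^2=2\int_0^s\Phi'\Phi''\le2\Phi''(s)\Phi(s)$. Since $\Psi'$ is concave, $s\Psi'(s)\le2\Psi(s)$. Thus in both cases

$$
(\Theta')^2\le4\,\alpha_\Theta\,\Theta. \tag{9}
$$

By (9) and Cauchy–Schwarz, $N^2\le4\big(\alpha_\Phi(u)|\xi|^2+\alpha_\Psi(v)|\eta|^2\big)$. ∎

**Lemma 3.** $\ HF+|\tau|^2HS\ge8\Lambda|\xi||\eta|-34\,\dfrac{\Lambda^2}\lambda N^2$.

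*Proof.* This proof does not use (4), so we may interchange $(\Phi,u,\xi,A)$ and $(\Psi,v,\eta,B)$. Put $a=\Phi'(u)$ and $b=\Psi'(v)$. As $\Phi'$ and $\Psi'$ are mutually inverse and increasing, either $u\le b$ or $v\le a$. By symmetry assume $u\le b$.

The equality case of (3) gives $S\le\Phi(b)+\Psi(v)=bv$. So, with $X=v|\xi|/\sqrt S$,

$$
|\xi||\eta|\le\frac{bv}S|\xi||\eta|\le XN. \tag{10}
$$

For $h=(\xi_j,\eta_j)$, the number $z_h-\tau S_h$ is the $j$-th coordinate of $v\xi+R(\xi,\eta)$, where

$$
R(\xi,\eta)=-\tau a\operatorname{Re}\xi+\big[(u-\tau b)\operatorname{Re}\eta+iu\operatorname{Im}\eta\big].
$$

Both $u$ and $\tau b$ lie in $[0,b]$, so the bracket has norm at most $b|\eta|$. Hence

$$
|R(\xi,\eta)|\le a|\xi|+b|\eta|=\sqrt S\,N,\qquad\text{and likewise}\qquad|R(A\xi,B\eta)|\le\Lambda\sqrt S\,N.
$$

Sum (8) over $j$, with $h=(\xi_j,\eta_j)$ and $k=((A\xi)_j,(B\eta)_j)$. The last term of (8) contributes at least $-4\Lambda|\xi||\eta|$, which is at least $-4\Lambda XN$ by (10). Therefore

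$$
\begin{aligned}
HF+\tau^2HS&\ge\frac2S\operatorname{Re}\big\langle vA\xi+R(A\xi,B\eta),\ v\xi+R(\xi,\eta)\big\rangle-4\Lambda XN\\
&\ge2\lambda X^2-8\Lambda XN-2\Lambda N^2\\
&=2\lambda\Big(X-\frac{4\Lambda}\lambda N\Big)^2+8\Lambda XN-\Big(\frac{32\Lambda^2}\lambda+2\Lambda\Big)N^2 .
\end{aligned}
$$

Now use (10) and $\lambda\le\Lambda$. ∎

Our Bellman function is

$$
Q=17\,C_p\,S+\frac1{8\Lambda}\Big(S+\frac{|uv|^2}S\Big),\qquad Q(0)=0 .
$$

Since $HS\ge0$ and $|\tau|\le1$, the two lemmas give, for $w\ne0$,

$$
HQ\ \ge\ \frac{17\Lambda}{4\lambda}N^2+|\xi||\eta|-\frac{34\Lambda}{8\lambda}N^2\ =\ |\xi||\eta|. \tag{11}
$$

Since $F\le S$ and $1/\Lambda\le C_p$, we also have

$$
0\le Q\le18\,C_p\,S. \tag{12}
$$

### Step 3. The heat flow

In this step, implicit constants may depend on $c$, $A$ and $B$. They do not enter the final estimate.

By (6) we have $S\simeq|w|^2$, $|DS|+|Dz|\lesssim|w|$ and $|D^2S|+|D^2z|\lesssim1$. So (7) and (8) give $|DQ|\lesssim|w|$ and $|D^2Q|\lesssim1$ for $w\ne0$. It follows that $Q\in C^1(\mathbb C^2)$. Its gradient $G=(G_1,G_2)$, defined by $Q_h=\operatorname{Re}\langle h,G\rangle$, is Lipschitz, vanishes at $0$, and is $C^1$ away from $0$.

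For $U\in H^1(\mathbb R^d;\mathbb C^2)$ we therefore have

$$
G(U)\in H^1,\qquad\partial_j\,G(U)=\mathbf 1_{\{U\ne0\}}\,DG(U)\,\partial_jU. \tag{13}
$$

Indeed, apply (F2) to $\chi(w/\varepsilon)G(w)$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ outside the unit ball. These maps have uniformly bounded derivatives, so (13) follows by dominated convergence as $\varepsilon\to0$.

Now let

$$
U(t)=(u,v)=(T_t^Af,\,T_t^Bg),\qquad\mathcal E(t)=\int Q(U(t))\,dx .
$$

Because $|Q(w+h)-Q(w)-\operatorname{Re}\langle h,G(w)\rangle|\lesssim|h|^2$ and $G$ is Lipschitz, the functional $U\mapsto\int Q(U)$ is continuously Fréchet differentiable on $L^2$, with gradient $G(U)$. By (F1), $\mathcal E$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$.

By (13), we may use $G_1(U)$ and $G_2(U)$ as test functions in (F1). For $t>0$ this gives

$$
\begin{aligned}
-\mathcal E'(t)&=\operatorname{Re}\int\Big(\big\langle A\nabla u,\nabla[G_1(U)]\big\rangle+\big\langle B\nabla v,\nabla[G_2(U)]\big\rangle\Big)\,dx\\
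&=\int_{\{U\ne0\}}HQ\,dx\ \ge\ \int|\nabla u||\nabla v|\,dx .
\end{aligned}
$$

Here $HQ$ is evaluated at $w=U$, $\xi=\nabla u$, $\eta=\nabla v$, with the matrices $A(x),B(x)$. The inequality uses (11) and the fact that $\nabla U=0$ a.e. on $\{U=0\}$.

Integrating in $t$ and using (12), we obtain

$$
I(f,g)\le\mathcal E(0)\le18\,C_p\int\big(\Phi(|f|)+\Psi(|g|)\big)\,dx,
$$

which is (5).

Finally, let $\rho>\|f\|_\Phi$ and $\sigma>\|g\|_\Psi$. Applying (5) to $f/\rho$ and $g/\sigma$ gives $I(f,g)\le36\,C_p\,\rho\sigma$. This proves Theorem 1, and with it Theorem KS. ∎

## 3. Two extensions

Neither extension is needed above. Both follow from the same proof.

### Young functions that need not be superquadratic

**Theorem 4.** *In Theorem 1, replace (4) by*

$$
\Phi'(s)>0,\qquad\frac1{p-1}\le r(s):=\frac{s\Phi''(s)}{\Phi'(s)}\le p-1\qquad(s>0). \tag{14}
$$

*Then (5) holds with $9p$ in place of $18$.*

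For example, $\Phi(s)=s^{3/2}+s^3$ is admissible with $p=3$, although neither $\Phi'$ nor $\Psi'$ is convex.

*Proof.* Condition (14) passes to $\Psi$ and gives $|\beta_\Theta|\le(1-2/p)\alpha_\Theta$. Only (9) and Step 1 need to be changed.

For $\Theta\in\{\Phi,\Psi\}$ we have

$$
s\Theta'(s)=\int_0^s\big(\Theta'(t)+t\Theta''(t)\big)\,dt\le p\,\Theta(s).
$$

So (9) and Lemma 2 hold with $2p$ in place of $4$. Replace $17$ by $17p/2$ in the definition of $Q$. Then (11) still holds, and $Q\le9p\,C_pS$.

For Step 1, take a continuous, compactly supported $\chi_n:(0,\infty)\to[0,1]$ that equals $1$ on $[1/n,n]$. Define $\Phi_n$ by $\Phi_n(0)=0$ and

$$
\Phi_n'(s)=\Phi'(1)\exp\int_1^s\big(1-\chi_n(t)+\chi_n(t)r(t)\big)\frac{dt}t .
$$

Then $\Phi_n$ satisfies (14). It also satisfies (6), since $\Phi_n'$ is linear near $0$ and near $\infty$. Moreover, $\Phi_n'=\Phi'$ on $[1/n,n]$ and $\Psi_n'=\Psi'$ on $[\Phi'(1/n),\Phi'(n)]$. All these derivatives are increasing, so $\Phi_n\to\Phi$ and $\Psi_n\to\Psi$ uniformly on bounded intervals. This suffices for bounded $f,g$ with bounded support. ∎

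### Arbitrary open sets

Let $\Omega\subseteq\mathbb R^d$ be open. For a closed set $\Gamma\subseteq\partial\Omega$, let $V_\Gamma$ be the closure in $H^1(\Omega)$ of the functions whose support has positive distance from $\Gamma$. The choices $\Gamma=\partial\Omega$ and $\Gamma=\varnothing$ give Dirichlet and Neumann boundary conditions.

**Theorem 5.** *Theorems 1 and 4 hold on $\Omega$, with the same constants, when the two operators have form domains $V_\Gamma$ and $V_{\Gamma'}$.*

*Proof.* Fact (F1) holds with $H^1$ replaced by the form domain. So we only need $G_1(u,v)\in V_\Gamma$ and $G_2(u,v)\in V_{\Gamma'}$ whenever $u\in V_\Gamma$ and $v\in V_{\Gamma'}$.

Since $Q$ is even in its first variable, $G_1(0,\cdot)=0$. Choose $u_n\to u$ in $H^1(\Omega)$, each supported at positive distance from $\Gamma$. Then $G_1(u_n,v)\in V_\Gamma$. This sequence is bounded in $H^1(\Omega)$ by (13), and it converges to $G_1(u,v)$ in $L^2$. As $V_\Gamma$ is weakly closed, $G_1(u,v)\in V_\Gamma$. The argument for $G_2$ is the same. ∎
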